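\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbf{W}}
\renewcommand{\O}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\frob}{\mathrm{frob}}
\renewcommand{\to}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}[thm]{Question}
\newenvironment{dem}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\title[Non-liftability of tautological bundles]{Non-liftability of tautological bundles, via the zero matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be the tautological bundle of the Grassmannian $X=\Gr(m,n)$, in characteristic $p$. Suppose that $2\leq m\leq n-2$. By a theorem of De Clercq, Florence and Lucchini Arteche, no Frobenius twist $V^{(s)}$, $s\geq 0$, extends to the Witt scheme $\W_2(X)$. We give a short proof, uniform in $p$, $m$, $n$ and $s$. An extension would become trivial over the space of $n\times m$ matrices of rank $m$. Evaluating the resulting cocycle at the zero matrix would split $\GL_m(\W_2(k))\to\GL_m(k)$, for an algebraically closed field $k$. The binomial formula rules this out.
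\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime. Every $\F_p$-scheme $X$ has a canonical square-zero thickening $\W_2(X)$, whose functions are Witt vectors of length two. For a vector bundle $V$ on $X$, one may ask the following.

\begin{qu}\label{question}
Does $V$ extend to a vector bundle on $\W_2(X)$?
\end{qu}

The answer is yes for line bundles, thanks to the Teichm\"uller representative. It is no in general: Bhatt \cite{Bh} gave a counterexample on a smooth projective variety, using \'etale local systems. De Clercq, Florence and Lucchini Arteche proved that it is no for the tautological bundle of $\Gr(m,n)$, and for all its Frobenius twists, whenever $2\leq m\leq n-2$ (\cite{DFL}, Theorem 7.1). The purpose of this note is to give a simpler proof of their result, which is Theorem \ref{main} below.

The earlier arguments run as follows.
\begin{itemize}
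\item The first proof in \cite{DFL} classifies lifts in terms of extensions involving symmetric and divided powers. It then computes cohomology groups of vector bundles on flag schemes.
\item The second proof in \cite{DFL} uses such computations to descend along the tautological flag, and to construct a $\GL_n$-linearization of a lift of rank two. It concludes by looking at one fibre.
\item The untwisted case also follows from a theorem of Zdanowicz (\cite{Z}, Theorem 6.5). Its proof combines equivariant deformation theory, Andersen's vanishing theorems, and rigidity of the Frobenius of reductive groups.
\end{itemize}

The last two arguments use the action of $\GL_n$ on the Grassmannian, and have to show that a lift inherits this symmetry. We use instead the action of $\GL_m$ on the variety of frames of $V$. Anything pulled back from the Grassmannian carries this action for free. The variety of frames is an open subset of a vector space, with complement of codimension at least three. Hence the only cohomological input is the vanishing of $H^1(\O)$ on such an open subset. No cohomology group of a Grassmannian or of a flag scheme is needed.

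Two of the ideas are borrowed. Deducing geometric non-liftability from that of a representation goes back to Serre \cite{Se}; compare \cite{Bh}, \cite{Z} and the second proof in \cite{DFL}. Approximating a classifying space, by removing a subset of large codimension from a representation, is a device of Bogomolov and Totaro (see \cite{To}, Remark 1.4).

Section \ref{secWitt} contains the definitions, and a lemma on lifting bases. The theorem is proved in Section \ref{secMain}. Section \ref{secComp} supplies the two facts about matrices that the proof uses. Both are known, and both have proofs of a few lines, which we include.

\section{Conventions}

All schemes are $\F_p$-schemes, and cohomology is taken in the Zariski topology. The absolute Frobenius is denoted by $\frob$. For a vector bundle $E$ and $s\geq0$, set $E^{(s)}:=(\frob^s)^*(E)$. For a matrix $g=(g_{ij})$, set $g^{(s)}:=(g_{ij}^{p^s})$. A basis of a locally free sheaf means a global one, written as a row of sections.

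The Grassmannian $\Gr_S(m,n)$ parametrizes sub-bundles of rank $m$ of $\O^n$, over a base $S$. Its tautological bundle is the universal sub-bundle.

\section{\texorpdfstring{$\W_2$}{W2}-bundles and their bases}\label{secWitt}

Let $Y$ be a scheme. The sheaf of rings $\W_2(\O_Y)$ is given by $U\mapsto \W_2(\O_Y(U))$; it is the structure sheaf of $\W_2(Y)$. The kernel $I$ of the reduction $\W_2(\O_Y)\to\O_Y$ consists of the Witt vectors $(0,a)$. These satisfy
\[(0,a)+(0,b)=(0,a+b),\qquad (0,a)(0,b)=0.\]
Thus $I^2=0$, and $I\simeq\O_Y$ as sheaves of abelian groups.

\begin{defi}
A $\W_2$-bundle on $Y$ is a locally free $\W_2(\O_Y)$-module of finite rank. A lift of a vector bundle $E$ on $Y$ is a $\W_2$-bundle $E_2$, with an isomorphism $E_2/IE_2\simeq E$.
\end{defi}

Question \ref{question} asks whether a lift exists. Since $\W_2$ is a functor, $\W_2$-bundles can be pulled back along any morphism $f:Y'\to Y$, compatibly with composition and with reduction. In particular, if $E_2$ lifts $E$, then $f^*(E_2)$ lifts $f^*(E)$.

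\begin{lem}\label{basis}
Suppose that $H^1(Y,\O_Y)=0$. Let $E_2$ be a lift of a vector bundle $E$ on $Y$. Then every basis of $E$ lifts to a basis of $E_2$.
\end{lem}

\begin{dem}
Let $(e_1,\ldots,e_m)$ be a basis of $E$. As $E_2$ is locally free and $I^2=0$, one has
\[IE_2=I\otimes_{\W_2(\O_Y)}E_2=I\otimes_{\O_Y}E\simeq I^m.\]
Hence $H^1(Y,IE_2)=0$, and each $e_j$ lifts to a global section of $E_2$. In a local basis of $E_2$, the matrix of these sections is invertible modulo the nilpotent ideal $I$. It is therefore invertible.
\end{dem}

\section{Non-liftability over Grassmannians}\label{secMain}

\begin{thm}[\cite{DFL}, Theorem 7.1]\label{main}
Let $S$ be a non-empty $\F_p$-scheme, and let $V$ be the tautological bundle of $X:=\Gr_S(m,n)$, where $2\leq m\leq n-2$. For every $s\geq 0$, the vector bundle $V^{(s)}$ has no lift to a $\W_2$-bundle on $X$.
\end{thm}

\begin{dem}
Suppose that $V^{(s)}$ has a lift $E_2$. Pulling back to a geometric fibre, we may take $S=\Spec(k)$, with $k$ algebraically closed.

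Let $M=\Spec(A)$ be the affine space of $n\times m$ matrices over $k$, and let $U\subset M$ be the open subset of matrices of rank $m$. Since $m\leq n-2$, Lemma \ref{hartogs} gives
\begin{equation}\label{coh}
H^0(U,\O_U)=A,\qquad H^1(U,\O_U)=0.
\end{equation}
Let $q:U\to X$ send a matrix to the span of its columns.

The abstract group $G:=\GL_m(k)$ acts on $M$ and on $U$, by $r_g:u\mapsto ug$. One has $q\circ r_g=q$. So, for any vector bundle or $\W_2$-bundle $\mathcal F$ on $X$, the formula $g\cdot\sigma:=r_g^*(\sigma)$ defines a left action of $G$ on $H^0(U,q^*\mathcal F)$. This action is semilinear, over $A$ or $\W_2(A)$ respectively, and commutes with reduction.

The columns of the universal matrix form a basis $v$ of $q^*V$, such that $g\cdot v=vg$. Its pull-back by $\frob^s$ is a basis $e$ of $(q^*V)^{(s)}=q^*(V^{(s)})$, such that
\begin{equation}\label{const}
g\cdot e=e\,g^{(s)}.
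\end{equation}
By \eqref{coh} and Lemma \ref{basis}, $e$ lifts to a basis $\tilde e$ of $q^*E_2$. For $g\in G$, the row $g\cdot\tilde e$ is another basis. Hence $g\cdot\tilde e=\tilde e\,c_g$, for a unique matrix
\[c_g\in\GL_m\bigl(\W_2(\O_U(U))\bigr)=\GL_m(\W_2(A)).\]
By \eqref{const}, the reduction of $c_g$ in $\GL_m(A)$ is the constant matrix $g^{(s)}$. Expanding $(gh)\cdot\tilde e=g\cdot(\tilde e\,c_h)$ gives
\begin{equation}\label{cocycle}
c_{gh}=c_g\;r_g^*(c_h).
\end{equation}

Now evaluate at the zero matrix $0\in M(k)$. This point is fixed by $G$, so evaluation is a $G$-invariant ring homomorphism $\W_2(A)\to\W_2(k)$. By \eqref{cocycle}, the map
\[G\to\GL_m(\W_2(k)),\qquad g\longmapsto c_g(0)\]
is thus a group homomorphism. Its reduction is $g\mapsto g^{(s)}$, which is an automorphism of $G$ because $k$ is perfect. It follows that $\GL_m(\W_2(k))\to\GL_m(k)$ splits. Since $m\geq2$, this contradicts Lemma \ref{nonsplit}.
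\end{dem}

\begin{rem}
Each of the two inequalities is used once: $m\leq n-2$ in Lemma \ref{hartogs}, and $m\geq 2$ in Lemma \ref{nonsplit}. Neither can be dropped, since over a field $V$ does lift when $m=1$ or $m=n-1$ (\cite{DFL}, Sections 4 and 5).
\end{rem}

\section{Two computations with matrices}\label{secComp}

\subsection{Matrices of maximal rank}

We use a textbook form of Hartogs' principle. Let $Z$ be a closed subset of a smooth variety $Y$, of codimension at least $c$. Then the local cohomology groups $H^i_Z(Y,\O_Y)$ vanish for $i<c$. This is the characterization of depth by local cohomology (\cite{Ha}, Theorem 3.8 and Proposition 1.11), since regular local rings are Cohen--Macaulay.

\begin{lem}\label{hartogs}
Let $k$ be an algebraically closed field, and let $1\leq m\leq n-2$. Let $M=\Spec(A)$ be the affine space of $n\times m$ matrices over $k$, and let $U\subset M$ be the locus of rank $m$. Then $H^0(U,\O_U)=A$ and $H^1(U,\O_U)=0$.
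\end{lem}

\begin{dem}
A matrix lies in $Z:=M- U$ if and only if one of its columns is a linear combination of the others. So $Z$ is covered by $m$ images of an affine space of dimension $(m-1)n+(m-1)$. Its codimension in $M$ is therefore at least $n-m+1\geq3$, and $H^i_Z(M,\O_M)=0$ for $i\leq2$. By the long exact sequence of local cohomology, the restriction $H^i(M,\O_M)\to H^i(U,\O_U)$ is bijective for $i=0,1$. The claim follows, as $M$ is affine.
\end{dem}

\subsection{Commuting unipotent matrices}

For $m=2$, the next lemma is a special case of a result of Serre (see \cite{Il}, and \cite{KL}, Section 2.3), and we use the same subgroup of type $(p,p)$. For larger $m$ it is also well known; see the references in \cite{KL}, Section 2.4.

\begin{lem}\label{nonsplit}
Let $k\neq\F_p$ be a perfect field of characteristic $p$, and let $m\geq2$. Then the reduction $\GL_m(\W_2(k))\to\GL_m(k)$ has no section which is a group homomorphism.
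\end{lem}

\begin{dem}
Recall that $\W_2(k)$ is a local ring with maximal ideal $(p)$, in which $p\neq0$ and $p^2=0$. Choose $t\in\W_2(k)$ whose reduction $\bar t$ is not in $\F_p$, so that $t-t^p$ is a unit. Let $N$ be the $m\times m$ matrix over $k$ with entry $1$ in position $(1,2)$, and zero elsewhere. Then $N^2=0$, and the matrices $1+N$ and $1+\bar tN$ commute and have order $p$. A section would send them to commuting matrices $1+P$ and $1+Q$, of order $p$.

Both $P^2$ and $Q^2$ vanish modulo $p$, so $pP^2=pQ^2=0$. The relations $(1+P)^p=(1+Q)^p=1$ therefore read
\[pP+P^p=0,\qquad pQ+Q^p=0.\]
The matrix $C:=Q-tP$ commutes with $P$. It vanishes modulo $p$, so $pC=C^2=0$. Hence $pQ=t\,pP$ and, by the binomial formula, $Q^p=t^pP^p$. Altogether,
\[0=pQ+Q^p=t\,pP+t^pP^p=(t-t^p)\,pP.\]
Thus $pP=0$. This is absurd, because the $(1,2)$ entry of $P$ is a unit.
\end{dem}

\end{document}
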